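# A short proof that Hopf-zero singularities unfold chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldomá, Ibáñez and Seara proved that, for an open class of Hopf-zero singularities, nonvanishing Stokes constants force Shilnikov homoclinic orbits in every generic analytic unfolding. We give a short proof of their theorem, in both the general and the volume-preserving case. We compare the candidate homoclinic orbit with two other orbits, using one pair of differential inequalities. This gives a single formula for the homoclinic splitting, and the theorem follows from the intermediate value theorem. The proof also gives the asymptotics of a sequence of homoclinic parameter values.

## 1. Introduction

A Hopf-zero singularity is an equilibrium of a vector field in $\mathbb R^3$ with eigenvalues $0,\pm i\alpha$, where $\alpha>0$. A *Shilnikov orbit* is a homoclinic orbit to an equilibrium with eigenvalues $\lambda$ and $-\varrho\pm i\omega$, where $0<\varrho<\lambda$ and $\omega\neq0$. Such an orbit forces horseshoes [Sh, Tr].

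**Previous results.** Guckenheimer [Gu] argued that Shilnikov orbits should appear in unfoldings of certain Hopf-zero singularities. Broer and Vegter [BV] produced them by flat $C^\infty$ perturbations. Gaspard [Ga] and Champneys and Kirk [CK] studied them in perturbed normal forms. Dumortier, Ibáñez, Kokubu and Simó [DIKS] gave a criterion conditional on the splitting of invariant manifolds. Baldomá, Castejón and Seara [BCS1, BCS2, BCS3] computed these splittings for analytic families in terms of two Stokes constants. Finally, Baldomá, Ibáñez and Seara [BIS] proved that the nonvanishing of these constants yields Shilnikov orbits in every generic analytic unfolding. Theirs is the only proof I know.

That proof has two parts. The first [BIS, Proposition 3.1] follows a separatrix past a saddle-focus. It straightens both invariant manifolds of the saddle-focus, using estimates from [BF, BCS2]. It then uses barrier cylinders and ellipsoids, separate upper and lower bounds on the passage time, and a relative-error estimate for an approximate first integral. The second part checks the five hypotheses of a theorem of [DIKS], which supplies the sequence of homoclinic orbits.

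**What is new.** We replace both parts.

- We estimate only differences of solutions, so no manifold has to be straightened. One comparison gives the passage time and the winding angle together. A second gives the distance to the unstable surface. Crude estimates suffice, because there is a factor of two to spare in the exponent.
- All the homoclinic orbits come from sign changes in one explicit formula, (12). No result of [DIKS] and no lemma of [BIS] is used.

The conclusions are also slightly stronger. We obtain homoclinic parameters $\mu_n\sim1/(2an)$, allow merely continuous parameter curves, and place the homoclinic curve in a narrower wedge.

**What is quoted.** Besides textbook facts, we quote the splitting formulas of [BCS1, BCS2, BCS3], as [BIS] does. We do not reprove them. They define the constants and curves in the statement of the theorem. They describe only the first arrival of the invariant manifolds at a section, and say nothing about returns or homoclinic orbits.

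The picture of a return point winding past two intersecting curves comes from the earlier work cited above, especially [BV, DIKS]. The sign argument for part (A) below is that of [DIKS, BIS]. Cones and Ważewski's shooting argument are classical tools; see [Mc].

## 2. The theorem

### Normal form

Write $w=x+iy$. Let $X^*=(X^x,X^y,X^z)$ be analytic, with an equilibrium at the origin and linear part $\dot w=-i\alpha w$, $\dot z=0$. With derivatives taken at the origin, put
$$
a=-\frac{\partial_{xz}X^x+\partial_{yz}X^y}{\partial_{zz}X^z},\qquad
b=\frac{\partial_{zz}X^z\,(\partial_{xx}X^z+\partial_{yy}X^z)}{8\alpha^2}.
$$
The open conditions of [BIS, Theorem 1.1] say exactly that $0<a<2$ and $b>0$.

By the classical normal form theorem ([Gu], [GH, §7.4]), analytic changes of coordinates, time and parameters bring a generic unfolding of $X^*$ to the form
$$
\dot w=(-i+\nu-az)w+O_3,\qquad \dot z=-\mu+z^2+b|w|^2+O_3. \tag{1}
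$$
Here $O_3$ denotes analytic terms of order at least three in $(x,y,z,\mu,\nu)$. In the volume-preserving case, $a=1$, $\nu=0$, and (1) can be taken divergence-free [Br].

"Generic" means that $(\mu,\nu)$, or $\mu$ alone in the volume-preserving case, are local coordinates on parameter space. These are conditions (7) and (8) of [BIS], read in coordinates centred at the point where $X^x=X^y=\partial_zX^z=0$. (Without centring, the $z$-translates of a one-parameter family could count as a generic two-parameter family.)

Put $\mu=\varepsilon^2$ and $\nu=\varepsilon\sigma$, divide $(w,z)$ by $\varepsilon$, and multiply time by $\varepsilon$. We work in the parameter set
$$
P=\{(\varepsilon,\sigma):0<\varepsilon\le\varepsilon_0,\ |\sigma|\le M\varepsilon\},
$$
with $\sigma=0$ in the volume-preserving case. The constant $M$ is that of the splitting theorem below, and $\varepsilon_0$ is decreased when necessary. System (1) becomes
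$$
\dot w=-\frac{i}{\varepsilon}w-azw+R_1,\qquad \dot z=z^2-1+b|w|^2+R_2, \tag{2}
$$
where $(R_1,R_2)=O(\varepsilon)$ in $C^1$ on bounded sets. All symbols $O$ and $o$ refer to $\varepsilon\to0$ and are uniform in $\sigma$.

The implicit function theorem, applied to $(\varepsilon\dot w,\dot z)=0$, gives equilibria $p_\pm=(0,\pm1)+O(\varepsilon)$. The linearization at $p_\pm$ is within $O(\varepsilon)$ of the normal operator $\operatorname{diag}(\mp a-i/\varepsilon,\ \pm2)$ on $\mathbb C\times\mathbb R$. Thus $p_+$ has eigenvalues $2+O(\varepsilon)$ and $-a\pm i/\varepsilon+O(\varepsilon)$. Since $0<a<2$, **every homoclinic orbit to $p_+$ is a Shilnikov orbit.**

### The Stokes constants

Identify $\Sigma=\{z=0\}$ with $\mathbb C$. Follow each invariant manifold away from its equilibrium until it first meets $\Sigma$. The lower branch of the curve $W^u(p_+)$ and the upper branch of the curve $W^s(p_-)$ meet it at points $q_+$ and $q_-$. Put
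$$\Delta=q_+-q_-.$$
The surfaces $W^u(p_-)$ and $W^s(p_+)$ meet it in sets $C^u$ and $C^s$.

The following results are recalled in [BIS, Theorems 2.4 and 2.5]. The papers [BCS2, BCS3] also normalize the cubic terms and shift $z$ by $O(\varepsilon)$. This preserves the form (2), and [BCS1] applies in those coordinates, so we may use them throughout.

**One-dimensional splitting** [BCS1, §2]. *There are $A\in\mathbb C$ and $k\in\mathbb R$ such that, if $A\ne0$,*
$$
\Delta=\varepsilon^{-1-a+ik}\,e^{-\pi/(2\varepsilon)}\,(A+o(1)). \tag{3}
$$

Theorem 1 of [BCS1] is the modulus of this formula, and $|A|$ is a positive multiple of the Stokes constant $\mathcal C^*$. The remark in Section 4 shows that the modulus alone suffices for [BIS, Theorem 1.1].

**Two-dimensional splitting** ([BCS2, Theorems 2.4 and 2.8], [BCS3, Theorem 2.16]). *The sets $C^{u,s}$ are analytic closed curves $\frac12|w|^2=r^{u,s}(\arg w)$, with $r^{u,s}=\frac{a+1}{2b}+O(\varepsilon)$ in $C^1$. There are real constants $K\ge0$, $\theta_*$, $\ell$ and a function $\Upsilon(\varepsilon,\sigma)$ such that*
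$$
r^u(\theta)-r^s(\theta)=\Upsilon\,(1+O(\varepsilon))+E\,\big(K\cos(\phi-\theta)+o(1)\big), \tag{4}
$$
*uniformly in $\theta$, where*
$$
E=\varepsilon^{-2-2/a}e^{-\pi/(2a\varepsilon)},\qquad \phi=\theta_*+\ell\log\varepsilon .
$$
*In the volume-preserving case $\Upsilon=0$. In the general case $\Upsilon$ vanishes on a continuous curve $\Gamma_0=\{\sigma=\sigma_0(\varepsilon)\}$ in $P$. For each $\rho=(c_1,c_2,c_3)$ with $c_3>0$, there is a continuous curve in $P$,*
$$
\Gamma_\rho:\quad \sigma=\sigma_0(\varepsilon)+O\big(\varepsilon^{c_2}e^{-c_3\pi/(2a\varepsilon)}\big),
$$
*on which $\Upsilon=c_1\varepsilon^{c_2}e^{-c_3\pi/(2a\varepsilon)}$.*

In the notation of [BIS], $Ke^{i\theta_*}=\mathcal C_1^*+i\mathcal C_2^*$. The conditions $\mathcal C^*\ne0$ and $K\ne0$ are the generic conditions on $X^*$ in their theorem.

### Statement

**Theorem.** *Let $0<a<2$, $b>0$ and $\mathcal C^*\ne0$. Fix $c>K$ and $0<\kappa<1$. For $\varepsilon_0$ small enough, the following hold.*

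**(A)** *In the general case, let $\mathcal W_1$ be the wedge between the curves $\Gamma_\pm=\Gamma_{(\pm c,\,-2-2/a,\,1)}$, on which $\Upsilon=\pm cE$. For every $\varepsilon\le\varepsilon_0$ there is a parameter $(\varepsilon,\sigma)\in\mathcal W_1$ with a Shilnikov orbit to $p_+$. The set of such parameters contains an analytic curve $\Lambda$, possibly disconnected, whose projection to $(0,\varepsilon_0]$ omits at most a sequence tending to $0$.*

**(B)** *Suppose $K>0$. At every parameter with $|\Upsilon|\le\kappa KE$ there are at least two heteroclinic orbits from $p_-$ to $p_+$.*

**(C)** *Suppose $K>0$. Let $\sigma=\sigma(\varepsilon)$ be a continuous curve in $P$ on which $|\Upsilon|\le\kappa KE$. There is a sequence $\varepsilon_n\downarrow0$ such that (2) has a Shilnikov orbit to $p_+$ at each $(\varepsilon_n,\sigma(\varepsilon_n))$, and*
$$\mu_n=\varepsilon_n^2\sim\frac1{2an}.$$

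This contains the main results of [BIS].

- Their volume-preserving Theorem 2.7 follows from (B) and (C) with $\sigma=\Upsilon=0$.
- Their general Theorem 2.6 follows from (A), with $c=2K$ when $K>0$, and from (B) and (C). Indeed, their wedge $\mathcal W_2$ is the union of the curves $\Gamma_\rho$ with $|c_1|\le\kappa K$, $c_2\ge-2-2/a$ and $c_3\ge1$. On all of these, $|\Upsilon|\le\kappa KE$.
- Their Theorem 1.1 restates these two theorems in the parameters $(\mu,\nu)=(\varepsilon^2,\varepsilon\sigma)$, with the same curves and wedges. Its index set $\mathcal J$ is an open set of admissible triples $\rho$, translated to the origin.

## 3. The return of the separatrix

Near $p_-$ the flow expands horizontally at rate $a$, contracts vertically at rate $2$, and rotates at speed $-1/\varepsilon$. An orbit that misses $W^s(p_-)$ by $e^{-L}$ should therefore stay near $p_-$ for a time $L/a$. The following lemma makes the consequences precise. Its proof does not use the splitting formulas.

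**Lemma.** *Suppose $\Delta\ne0$ on $P$, and put $L=\log(1/|\Delta|)$. For small $\varepsilon$, the forward orbit of $q_+$ returns to $\Sigma$. It crosses transversally at its first return point $Q$, and*
$$
\operatorname{dist}(Q,C^u)\le\varepsilon^{-1}e^{-(2+o(1))L/a}, \tag{5}
$$
$$
\arg Q=\arg\Delta-(1+o(1))\frac{L}{a\varepsilon}, \tag{6}
$$
*for suitable branches of the arguments that are continuous on $P$.*

### Bounded times

Let $Y$ be the vector field
$$\dot w=-azw,\qquad \dot z=z^2-1+b|w|^2.$$
It commutes with rotations about the $z$-axis. In the rotating coordinates $(e^{it/\varepsilon}w,z)$, system (2) is therefore $Y$ plus a time-dependent term that is $O(\varepsilon)$ in $C^1$ with respect to the phase variables. Gronwall's inequality gives:

**(G)** *Near a compact orbit segment of $Y$, the flow of (2) in rotating coordinates is $O(\varepsilon)$-close in $C^1$ to the flow of $Y$.*

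We use (G) along two kinds of orbits of $Y$. The first is the axis $(0,-\tanh t)$, along which the linearized flow is $\operatorname{diag}(\cosh^at,\ \cosh^{-2}t)$. The second kind are the meridians of the ellipsoid
$$F:=1-z^2-\frac{b}{a+1}|w|^2=0,$$
along which $\dot z=a(1-z^2)$. For the full system (2), direct calculation gives
$$
\frac{d}{dt}|w|=-az|w|+O(\varepsilon)\quad(w\ne0),\qquad \dot F=2zF+O(\varepsilon). \tag{7}
$$

### Differences of solutions near $p_-$

Fix $0<\eta<\min(a,2)$. Use the norm $\|(w,z)\|=\max(|w|,|z|)$, and let $B$ be the closed ball of radius $\delta$ about $p_-$. It is a solid cylinder, bounded by a *side* and two *lids*.

We have $DY(0,-1)=\operatorname{diag}(a,-2)$. Choose $\delta$ small in terms of $\eta$, and then $\varepsilon$ small. Then $z\le-\frac12$ on $B$. By the mean value inequality, the difference $(\xi,\zeta)\in\mathbb C\times\mathbb R$ of any two solutions in $B$ satisfies
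$$
|\dot\xi-(a-i/\varepsilon)\xi|\le\eta\|(\xi,\zeta)\|,\qquad
|\dot\zeta+2\zeta|\le\eta\|(\xi,\zeta)\|. \tag{8}
$$
From now on, implied constants may depend on $\eta$ and $\delta$.

Call a nonzero difference *flat* if $|\zeta|\le|\xi|$, and *steep* if $|\xi|\le|\zeta|$. By (8):

- while it is flat, $|\xi|$ grows at exponential rate at least $a-\eta$;
- while it is steep, $|\zeta|$ decays at exponential rate at least $2-\eta$.

In particular, $|\xi|-|\zeta|$ has positive derivative whenever it vanishes. So, as long as both solutions stay in $B$,

> **flat differences stay flat in forward time, and steep differences stay steep in backward time.**

Taking one of the solutions to be $p_-$, we see that the flow crosses the side strictly outwards and the lids strictly inwards.

### Two comparison orbits

**(S)** *The solution $\gamma_s$ with $\gamma_s(0)=q_-$ follows the axis from $\Sigma$ into $B$ and then stays in $B$. Its $w$-coordinate is $O(\varepsilon)$ for all $t\ge0$.*

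To see this, consider the final part of the upper branch of $W^s(p_-)$, which stays in $B$. Its difference from $p_-$ is never flat, since it would then grow forever. So it is steep, and in backward time the branch reaches the top lid. On this final part, (7) gives $\frac{d}{dt}|w|\ge\frac a2|w|-O(\varepsilon)$, so boundedness forces $w=O(\varepsilon)$. By (G), further back the branch follows the axis up to a transversal crossing of $\Sigma$. This proves (S).

The reflection $(w,z,t)\mapsto(\bar w,-z,-t)$ preserves the form of (2) and exchanges the roles of $p_+$ and $p_-$. Hence both $q_\pm$ are $O(\varepsilon)$, and $L\to\infty$ as $\varepsilon\to0$.

**(U)** *Every vertical segment joining the lids of $B$ contains a point of $W^u(p_-)$ whose backward orbit stays in $B$. At this point $F=O(\varepsilon)$.*

Indeed, a backward orbit can leave $B$ only through a lid, and it does so transversally. The points of the segment that leave through the top, and those that leave through the bottom, form two disjoint relatively open sets. Each contains an endpoint. By connectedness, some point never leaves. Its difference from $p_-$ is never steep, since it would then grow without bound in backward time. So the difference is flat or zero, and tends to $0$ as $t\to-\infty$. Finally, $F$ is bounded on this backward orbit and $2z\le-1$ there, so integrating (7) gives $F=O(\varepsilon)$. This proves (U).

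### Proof of the Lemma

Let $\gamma$ be the solution with $\gamma(0)=q_+$.

**Step 1: compare with the stable curve.** Put $(\xi,\zeta)=\gamma-\gamma_s$ and $v(t)=e^{it/\varepsilon}\xi(t)$. The initial difference is $(\Delta,0)$. Fix $t_0$ with $1-\tanh t_0<\delta/2$. By (G) along the axis, both solutions descend and are in the interior of $B$ at time $t_0$, and
$$
(v,\zeta)(t)=(\Delta\cosh^at,\ 0)+O(\varepsilon|\Delta|),\qquad 0\le t\le t_0. \tag{9}
$$

The difference is thus flat at time $t_0$. It stays flat and grows exponentially until $\gamma$ reaches the side of $B$, at some time $t_1=t_0+T$. On $[t_0,t_1]$, inequality (8) reads
$$|\dot v/v-a|\le\eta.$$
By (S), $|v(t_1)|=\delta+O(\varepsilon)$. Integrating and taking real and imaginary parts gives
$$
|L-aT|\le\eta T+O(1),\qquad |\arg v(t_1)-\arg v(t_0)|\le\eta T. \tag{10}
$$
In particular, $T\to\infty$.

**Step 2: compare with the unstable surface.** Let $\gamma_u$ be a solution given by (U), with $\gamma_u(t_1)$ on the same vertical segment as $\gamma(t_1)$. The difference $\gamma-\gamma_u$ is vertical at time $t_1$. It is therefore steep throughout $[t_0,t_1]$, and
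$$
\|\gamma(t_1)-\gamma_u(t_1)\|\le d:=2\delta e^{-(2-\eta)T}=o(1). \tag{11}
$$

**Step 3: flow to the section.** By (U) and (11), both $\gamma(t_1)$ and $\gamma_u(t_1)$ are within $o(1)$ of a point of the lower half-ellipsoid with $|w|=\delta$. By (G), in rotating coordinates both solutions follow a meridian, with $\dot z$ bounded below by a positive constant. They cross $\Sigma$ transversally after a bounded time. So $\gamma$ first returns at a time $\tau=T+O(1)$, at a point $Q$, and $\gamma_u$ crosses at a point of $C^u$.

By (G) again, the two solutions remain $O(d)$ apart during this flight. Their crossing times therefore differ by $O(d)$. Their speeds are $O(1/\varepsilon)$, so
$$\operatorname{dist}(Q,C^u)=O(d/\varepsilon).$$

On $[t_1,\tau]$, the function $v$ is within $O(\varepsilon)$ of the rotated $w$-coordinate of $\gamma$, by (S). It thus stays within $o(1)$ of a radial segment at distance at least $\delta$ from $0$. Together with (9) and (10), this shows that $v\ne0$ on $[0,\tau]$ and that its argument changes there by $O(T)$. Hence the argument of $\xi$ changes by
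$$
\Theta:=\operatorname{Im}\int_0^\tau\frac{\dot\xi}{\xi}\,dt=-\frac\tau\varepsilon+O(T)=-(1+o(1))\frac T\varepsilon .
$$

Local invariant manifolds depend analytically on the parameters, and all the crossings are transversal. So $q_\pm$, $\tau$, $Q$ and $\Theta$ are analytic on $P$. Since $\xi(0)=\Delta$ and $Q/\xi(\tau)=1+O(\varepsilon)$, a continuous branch of $\arg Q$ is
$$
\arg\Delta+\Theta+\operatorname{Arg}\big(Q/\xi(\tau)\big).
$$
Here $\operatorname{Arg}$ is the principal value, and $\arg\Delta$ is any continuous branch on the convex set $P$.

Finally, (10) gives
$$\frac1{a+\eta}-o(1)\le \frac TL\le\frac1{a-\eta}+o(1).$$
The quantities $Q$, $\Theta$ and $L$ do not depend on $\eta$, which may be taken arbitrarily small. This proves (5) and (6). ∎

## 4. Proof of the Theorem

Since $\mathcal C^*\ne0$, formula (3) shows that $\Delta\neq0$ on $P$, and that
$$
L=(1+o(1))\frac{\pi}{2\varepsilon},\qquad \arg\Delta=O(|\log\varepsilon|)
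$$
for a continuous branch. Let $\theta=\arg Q$ be the branch given by the Lemma, and define
$$
D(\varepsilon,\sigma)=\tfrac12|Q|^2-r^s(\theta).
$$
If $D=0$, then $Q\in W^u(p_+)\cap W^s(p_+)$, so there is a Shilnikov orbit to $p_+$.

The function $D$ is analytic on $P$. We have seen this for $Q$. The function $r^s$ is jointly analytic in the angle and the parameters, because $W^s(p_+)$ depends analytically on the parameters, the flow is transverse to $\Sigma$ along $C^s$, and $C^s$ is transverse to the rays from $0$.

The function $w\mapsto\frac12|w|^2-r^u(\arg w)$ vanishes on $C^u$ and has uniformly bounded gradient near it. So (5) gives
$$
\big|\tfrac12|Q|^2-r^u(\theta)\big|\le e^{-(1+o(1))\pi/(a\varepsilon)}=E^{2+o(1)}=o(E).
$$
Add (4), put $\psi=\phi-\theta$, and use (6). We obtain
$$
\boxed{\ \frac DE=\frac\Upsilon E\,(1+O(\varepsilon))+K\cos\psi+o(1),\qquad
\psi=(1+o(1))\frac{\pi}{2a\varepsilon^2},\ } \tag{12}
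$$
where $\psi$ is continuous on $P$.

**Proof of (A).** On $\Gamma_\pm$ we have $D/E=\pm c+K\cos\psi+o(1)$. Since $c>K$, the function $D$ is positive on $\Gamma_+$ and negative on $\Gamma_-$. It therefore vanishes on each segment $\varepsilon=\text{const}$ between them.

On no such segment does $D$ vanish identically. By Weierstrass preparation, its zero set is locally that of a monic square-free polynomial in $\sigma$ with coefficients analytic in $\varepsilon$. Away from the isolated zeros of the discriminant, the real roots are simple, and hence analytic in $\varepsilon$. By compactness, finitely many such neighbourhoods cover the zeros in $\mathcal W_1$ over any compact interval of $\varepsilon$. So the exceptional values of $\varepsilon$ accumulate only at $0$. Deleting the zeros over these values leaves the curve $\Lambda$.

**Proof of (B).** If $|\Upsilon|\le\kappa KE$, then (4) shows that $r^u-r^s$ is positive at the angle $\phi$ and negative at $\phi+\pi$. It vanishes on each of the two arcs between them. This gives two points of $C^u\cap C^s$, which lie on heteroclinic orbits from $p_-$ to $p_+$. The orbits are distinct, because each point is the first crossing of $\Sigma$ by its orbit.

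**Proof of (C).** Along the curve, $\psi$ is a continuous function of $\varepsilon$ that tends to $+\infty$ as $\varepsilon\to0$. For large $n$, let $e_n$ be the largest $\varepsilon\le\varepsilon_0$ at which $\psi=n\pi$. Then $e_n$ decreases strictly to $0$, and (12) gives $e_n^2\sim1/(2an)$. It also gives
$$
(-1)^n\,\frac DE\ \ge\ (1-\kappa)K-o(1)>0\qquad\text{at }\varepsilon=e_n .
$$
Hence $D$ vanishes at some $\varepsilon_n\in(e_{n+1},e_n)$, and $\varepsilon_n^2\sim1/(2an)$. ∎

**Remark (the phase of $\Delta$).** To follow $\arg Q$ continuously in $\varepsilon$, one needs the initial angle $\arg\Delta$ as well as the rotation along the orbit. This is the only reason we quoted (3) in complex form. Parts (A) and (B) do not need it.

The sequences in [BIS, Theorem 1.1], which does not specify the equilibrium, can also be obtained from $|\Delta|$ alone. Apply the Lemma to the reflected system as well. The reflection replaces $\Delta$ by $-\bar\Delta$, and replaces $(\Upsilon,\phi)$ in (4) by $(-\Upsilon,\pi-\phi)$. The first formula in (12) then holds for both systems, with continuous phases $\psi$ and $\tilde\psi$. By (6), $\arg\Delta$ cancels in their sum:
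$$
\psi+\tilde\psi=(1+o(1))\frac{\pi}{a\varepsilon^2}.
$$
Along any curve as in (C), one of the two phases is therefore unbounded above. The same sign changes give a sequence of homoclinic orbits to $p_+$ or to $p_-$. Those to $p_-$ are Shilnikov orbits of the reversed flow.

## References

Theorem and equation numbers in [BIS], [BCS1], [BCS2] and [BCS3] refer to the preprint versions.

[BCS1] I. Baldomá, O. Castejón, T. M. Seara, Exponentially small heteroclinic breakdown in the generic Hopf-zero singularity, *J. Dynam. Differential Equations* 25 (2013), 335–392. arXiv:1202.1179.

[BCS2] I. Baldomá, O. Castejón, T. M. Seara, Breakdown of a 2D heteroclinic connection in the Hopf-zero singularity (I), *J. Nonlinear Sci.* 28 (2018), 1551–1627. arXiv:1608.01115.

[BCS3] I. Baldomá, O. Castejón, T. M. Seara, Breakdown of a 2D heteroclinic connection in the Hopf-zero singularity (II): the generic case, *J. Nonlinear Sci.* 28 (2018). arXiv:1608.01116.

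[BIS] I. Baldomá, S. Ibáñez, T. M. Seara, Hopf-Zero singularities truly unfold chaos, *Commun. Nonlinear Sci. Numer. Simul.* 84 (2020), 105162. arXiv:1903.09023.

[BF] P. Bonckaert, E. Fontich, Invariant manifolds of dynamical systems close to a rotation: transverse to the rotation axis, *J. Differential Equations* 214 (2005), 128–155.

[Br] H. Broer, Formal normal form theorems for vector fields and some consequences for bifurcations in the volume preserving case, in *Lecture Notes in Math.* 898, Springer, 1981, 54–74.

[BV] H. W. Broer, G. Vegter, Subordinate Šil'nikov bifurcations near some singularities of vector fields having low codimension, *Ergodic Theory Dynam. Systems* 4 (1984), 509–525.

[CK] A. R. Champneys, V. Kirk, The entwined wiggling of homoclinic curves emerging from saddle-node/Hopf instabilities, *Physica D* 195 (2004), 77–105.

[DIKS] F. Dumortier, S. Ibáñez, H. Kokubu, C. Simó, About the unfolding of a Hopf-zero singularity, *Discrete Contin. Dyn. Syst.* 33 (2013), 4435–4471.

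[Ga] P. Gaspard, Local birth of homoclinic chaos, *Physica D* 62 (1993), 94–122.

[Gu] J. Guckenheimer, On a codimension two bifurcation, in *Lecture Notes in Math.* 898, Springer, 1981, 99–142.

[GH] J. Guckenheimer, P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer, 1990.

[Mc] R. McGehee, The stable manifold theorem via an isolating block, in *Lecture Notes in Math.* 312, Springer, 1973, 135–144.

[Sh] L. P. Shilnikov, A case of the existence of a denumerable set of periodic motions, *Soviet Math. Dokl.* 6 (1965), 163–166.

[Tr] C. Tresser, About some theorems by L. P. Šil'nikov, *Ann. Inst. H. Poincaré Phys. Théor.* 40 (1984), 441–461.
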